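\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Inflation and compactification in cosmic time without tuning of the anisotropy in quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guendelman and Kaganovich found that, in a toroidal universe with dust and a negative cosmological constant, certain regularized averages depend on cosmic time despite the Wheeler-DeWitt constraint. With a specially chosen anisotropy, three dimensions inflate and the rest contract. We remove their restriction to diagonal metrics and determine the late time expansion rates of {\it every normalizable state of the nonsingular sector}, in any number $D$ of spatial dimensions. The rates are explicit operators which commute with the constraint, and they stay nonzero however accurately the constraint is imposed. The dimensions separate into groups, with exactly equal rates inside each group. Isotropic inflation of three dimensions with isotropic contraction of the others has probability zero both classically and in the diagonal quantum model. Here it has {\it positive probability for an open dense set of states}. For $D=4$, with Laplace-Beltrami ordering and the dust mass in an explicit interval, {\it the dimensions split as $3+1$ with probability one}, the two possible outcomes being time reverses of each other.
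\end{abstract}

\maketitle

\section{Introduction}

The Hamiltonian of a closed universe is a constraint. The equation $H\Psi=0$ is therefore usually taken to mean that the cosmic time $t$ of classical cosmology has no quantum counterpart. Guendelman and Kaganovich \cite{GK} pointed out that this inference can fail when $\Psi$ is not normalizable. They considered a $D$-torus with a diagonal metric, dust and a negative cosmological constant. Averaging the Heisenberg equations by a limiting procedure, they obtained constant nonzero expansion rates at constant mean volume. In particular, three dimensions can inflate while the others contract.

This result leaves two gaps. a) The averages of the logarithms of the scale factors do not exist in the states used, so no probability is assigned to any size of the universe. b) The equality of three expansion rates, and of the remaining $D-3$, is put in by hand. We will see that this pattern has probability zero in every normalizable state of the diagonal model.

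Both gaps are closed here with the same matter and the same topology. For a), we evolve normalizable states exactly and prove limit theorems for probabilities and for expectation values. These cover states with $|H|<\epsilon$ for arbitrarily small $\epsilon$. For b), we admit all flat metrics on the torus and identify those related by a diffeomorphism. The resulting system has scattering channels labelled by the ways of dividing the $D$ dimensions into groups. Each group behaves as a bound cluster and expands at a single rate. For $D=4$ there is a range of dust masses in which the constraint leaves only the $3+1$ channels open.

Cosmic time dependence has also been obtained by imposing the constraint on averages \cite{KM} and by using dust as a clock \cite{BK}. The latter method was applied to Bianchi I with $\Lambda<0$ in Ref.~\cite{MMC}. Automorphic wave functions for toroidal universes are known for $D=2$ \cite{Carlip}. Godet \cite{Godet} has used the Langlands decomposition for general $D$ in studying no-boundary states, and our space of shapes is essentially his. Bound and scattering states on cusped moduli spaces are studied in Ref.~\cite{AEL}. A different, string theoretic, mechanism for selecting three dimensions is that of Ref.~\cite{BV}. As far as we know, the limit theorems of Sec.~IV and the splitting of dimensions in Sec.~V are new. Our method borrows the scattering interpretation of Eisenstein series \cite{LP}, the asymptotic velocity of many-body theory \cite{DG}, and the technique of comparing Eisenstein series with their constant terms \cite{AD}.

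\section{The model and its classical behavior}

We take
\begin{equation}
ds^2=-dt^2+V^{2/D}(t)\,\gamma_{ij}(t)\,du^idu^j,\qquad \det\gamma=1,\qquad u^i\sim u^i+1,
\end{equation}
with $D\ge2$, in units $16\pi G=\hbar=1$. Matrices $\gamma$ related by $GL(D,\mathbb Z)$ describe the same geometry. The shape of the universe is thus a point $x$ of the space $X_D$ of lattices $\Gamma\subset\mathbb R^D$ of unit covolume, taken up to isometry. We give $X_D$ the metric
\begin{equation}
|dx|^2=\tfrac14\,{\rm tr}\,(\gamma^{-1}d\gamma)^2 ,
\label{metric}
\end{equation}
which equals $\sum_jd\theta_j^2$ for $\gamma={\rm diag}(e^{2\theta_j})$. This space is noncompact and has finite volume.

The invariant scale factors $a_1\ge\dots\ge a_D$ are the successive minima of the torus. That is, $a_{D+1-p}$ is the least length such that closed geodesics no longer than it span $p$ independent directions. For a diagonal metric they are the usual scale factors in decreasing order. We put $\ell_j=V^{-1/D}a_j$ and write $\ln a$, $\ln\ell$ for the vectors with components $\ln a_j$, $\ln\ell_j$. By Eq.~(\ref{metric}), the logarithm of the length of any lattice vector changes by at most $|dx|$. Hence
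\begin{equation}
|\nabla\ln\ell_j|\le1 .
\label{lip}
\end{equation}

The sources are a cosmological constant $\Lambda<0$ and comoving dust of total mass $\mu$. The momentum constraints hold identically, and the Hamiltonian constraint is
\begin{equation}
H=\frac{D-1}{D}\frac{\dot V^2}{V}-V|\dot x|^2-2\Lambda V-\mu=0 .
\end{equation}
With
\begin{equation}
c=\frac{D}{4(D-1)},\qquad V=c\rho^2,\qquad \omega=\sqrt{2c|\Lambda|},
\end{equation}
and with the overall sign convention of Ref.~\cite{GK}, its canonical form is
\begin{equation}
H=\frac{p_\rho^2}{4}-\frac{|p_x|^2}{4c\rho^2}+\omega^2\rho^2-\mu .
\label{Hcl}
\end{equation}

It follows that $x(t)$ moves along a geodesic of $X_D$. The geodesic flow preserves a finite measure on the unit tangent bundle. By Poincar\'e recurrence, almost every geodesic keeps returning to a compact set, on which $a_1/a_D$ is bounded. Thus {\it classically a lasting separation of scales, $a_1/a_D\to\infty$, occurs only for initial data of measure zero}. Adding a repulsive potential for $\rho$ to remove the singularity would not change this conclusion.

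\section{Quantization and solutions of the Wheeler-DeWitt equation}

The minisuperspace has dimension $N=D(D+1)/2$ and metric $d\rho^2-c\rho^2|dx|^2$. As in Ref.~\cite{GK}, we use its invariant measure and its Laplace-Beltrami operator. Ordering ambiguities are represented by a multiple of its scalar curvature, which is proportional to $\rho^{-2}$. After absorbing $\rho^{(N-1)/2}$ into the wave function, the Hilbert space is $L^2(\mathbb R_+,d\rho)\otimes L^2(X_D)$ and
\begin{equation}
H=-\frac14\frac{\partial^2}{\partial\rho^2}+\frac{\nu^2-1/4}{4\rho^2}+\omega^2\rho^2-\mu,
\qquad \nu^2=\kappa-\frac{\Delta}{c}.
\label{H}
\end{equation}
Here $\Delta\ge0$ is the Laplacian of $X_D$, and the constant $\kappa$ specifies the ordering. The pure Laplace-Beltrami ordering gives
\begin{equation}
\kappa=\kappa_0\equiv(N-2)^2/4 .
\end{equation}

We assume $\kappa>1$ and work throughout in the {\it nonsingular sector}, the spectral subspace $\Delta<c(\kappa-1)$, on which $\nu>1$. There the radial operator is essentially self-adjoint \cite{RS}, so no boundary condition at $V=0$ has to be chosen. Its eigenfunctions and eigenvalues are those of the radial oscillator:
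\begin{equation}
u_n(\rho;\nu)\propto\rho^{\nu+1/2}e^{-\omega\rho^2}L_n^{\nu}(2\omega\rho^2),\qquad
H=\omega(2n+1+\nu)-\mu,
\label{levels}
\end{equation}
with $n=0,1,\dots$ and $\|u_n\|=1$. The constraint sets $\nu$ equal to
\begin{equation}
\nu_n=\mu/\omega-2n-1 .
\label{nun}
\end{equation}
The requirement $\nu_n>1$ is the consistency condition $\mu>2(n+1)\omega$ of Ref.~\cite{GK}.

It remains to diagonalize $\Delta$. Let ${\bf d}=(d_1,\dots,d_m)$ be an ordered list of positive integers with sum $D$. It divides the indices $1,\dots,D$ into consecutive blocks. Let $\mathfrak a_{\bf d}\subset\mathbb R^D$ be the Euclidean space of vectors $y$ with $\sum_jy_j=0$ which take a constant value $y^{(i)}$ on the $i$-th block. Let $\mathfrak a_{\bf d}^+$ be the cone $y^{(1)}>\dots>y^{(m)}$. Define $\beta\in\mathfrak a_{\bf d}$ by
\begin{equation}
\beta\cdot y=\frac12\sum_{i<j}d_id_j\,(y^{(i)}-y^{(j)}),\qquad\text{so that}\qquad
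|\beta|^2=\frac1{12}\Big(D^3-\sum_id_i^3\Big).
\label{beta}
\end{equation}

A flag of type ${\bf d}$ in $\Gamma$ is a chain of primitive sublattices $\Gamma=\Gamma_1\supset\dots\supset\Gamma_{m+1}=0$ with $\Gamma_i/\Gamma_{i+1}$ of rank $d_i$. Projected orthogonally to $\Gamma_{i+1}$, this quotient has a covolume $\exp(d_iy^{(i)})$ and a shape $z_i\in X_{d_i}$. A flag thus defines
\[
y\in\mathfrak a_{\bf d},\qquad z\in X_{\bf d}\equiv X_{d_1}\times\dots\times X_{d_m}.
\]
The space of lattices with a flag covers $X_D$ and inherits its measure. At fixed $(y,z)$ the remaining, off-diagonal, coordinates range over a compact set. Integrating them out leaves
\begin{equation}
e^{-2\beta\cdot y}\,dy\,dz ,
\label{measure}
\end{equation}
which fixes our normalization of the invariant measure $dz$.

Let $\varphi$ run over an orthonormal basis of automorphic forms for the discrete spectrum of $L^2(X_{\bf d})$, with Laplace eigenvalues $e_\varphi\ge0$. Since $X_{\bf d}$ has finite volume, the constant function is one of them. We call $({\bf d},\varphi)$ a {\it channel}. Its Eisenstein series is
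\begin{equation}
E(x;\varphi,k)=\sum_{\text{flags in }\Gamma}e^{(\beta-ik)\cdot y}\varphi(z),
\label{Eis}
\end{equation}
continued analytically to real $k\in\mathfrak a_{\bf d}$, where it is regular. It obeys
\begin{equation}
\Delta E=\big(e_\varphi+|\beta|^2+|k|^2\big)E .
\label{eig}
\end{equation}
Langlands' spectral theorem \cite{Langlands} states that the maps
\begin{equation}
f\ \longmapsto\ (2\pi)^{-(m-1)/2}\int_{\mathfrak a_{\bf d}^+}f(k)\,E(x;\varphi,k)\,dk
\label{U}
\end{equation}
combine into a unitary map of $\bigoplus_{{\bf d},\varphi}L^2(\mathfrak a_{\bf d}^+)$ onto $L^2(X_D)$. The usual formulation integrates over all $k$ and identifies the $m!$ rearrangements of the blocks through the functional equations. We have kept the one rearrangement in which $k$ is decreasing. For $m=1$ we have $k=0$ and $E=\varphi$; these channels are the bound states.

In each channel, Eqs.~(\ref{H}) and (\ref{eig}) make $\nu$ a function $\nu(k)$. The solutions of $H\Psi=0$ which enter the spectral decomposition of $H$ are
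\begin{equation}
\Psi=u_n(\rho;\nu_n)\,E(x;\varphi,k),\qquad |k|^2=c(\kappa-\nu_n^2)-e_\varphi-|\beta|^2 .
\label{sol}
\end{equation}
For $m>1$ they are not normalizable. We denote by $W_\epsilon$ the spectral subspace $|H|<\epsilon$ of the nonsingular sector. Its elements are normalizable, satisfy $\|H\Psi\|\le\epsilon\|\Psi\|$, and involve only finitely many levels $n$.

\section{The Quantum Dynamics in Cosmic Time}

\subsection{Heisenberg picture and the expansion operators}

The Heisenberg equations are solved by $Q(t)=e^{iHt}Qe^{-iHt}$. The statistics of $Q(t)$ in a state $\Psi$ are those of $Q$ in the state
\begin{equation}
\Psi(t)=e^{-iHt}\Psi=e^{i(\mu-\omega)t}\,e^{-i\omega t\nu}\,e^{-2i\omega t\hat n}\,\Psi ,
\label{factor}
\end{equation}
where $\hat n$ is the level operator of Eq.~(\ref{levels}).

The factor $e^{-i\omega t\nu}$ acts only on the shape and commutes with $V$. The last factor is periodic. Hence {\it the whole probability distribution of the volume has period $\pi/\omega$}. At fixed $n$ it is constant, and the virial theorem gives
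\begin{equation}
\langle V\rangle=\frac{\mu+\langle H\rangle}{4|\Lambda|}.
\label{V}
\end{equation}

We define the expansion operators $\hat h=(\hat h_1,\dots,\hat h_D)$ as multiplication, in each channel, by the vector
\begin{equation}
h(k)=-\omega\nabla_k\nu(k)=\frac{\omega\,k}{c\,\nu(k)} .
\label{h}
\end{equation}
They are bounded and self-adjoint, and they commute with each other and with $H$. They are therefore Dirac observables, with sharp values on the exact solutions (\ref{sol}). The Hellmann-Feynman theorem gives $\langle\rho^{-2}\rangle=2\omega/\nu$ in the state $u_n$. So $h=k\langle1/2V\rangle$, the form found for the averaged velocity in Ref.~\cite{GK}. We will prove that $\hat h$ is the limit of $t^{-1}\ln a(t)$.

\subsection{Wave packets at late times}

Fix a channel with $m>1$. We need one geometric and one analytic fact about it.

The geometric fact concerns flags with $y\in\mathfrak a_{\bf d}^+$ and with $z$ in a compact set $Z\subset X_{\bf d}$. There is a constant $M$, depending only on $Z$, with two properties. First, every lattice vector outside $\Gamma_{i+1}$ has length at least $e^{y^{(i)}}/M$. Indeed, it has a nonzero projection to one of the first $i$ quotients. Second, $\Gamma_i$ has a basis of vectors of length at most $Me^{y^{(i)}}$. This follows by descending induction on $i$: lift a short basis of $\Gamma_i/\Gamma_{i+1}$ and reduce its components along $\Gamma_{i+1}$ modulo the basis already found. The two properties give
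\begin{equation}
|\ln\ell_j-y_j|\le\ln M,\qquad j=1,\dots,D.
\label{geom}
\end{equation}
If all gaps $y^{(i-1)}-y^{(i)}$ exceed $2\ln M$, the vectors realizing the first ${\rm rank}\,\Gamma_i$ successive minima must lie in $\Gamma_i$. They then determine this primitive sublattice. So a lattice has at most one such flag, and this part of the space of flags embeds in $X_D$, with the measure (\ref{measure}).

The analytic fact concerns the constant term $E_{\bf d}(y,z;k)$, the average of $E$ over the off-diagonal coordinates. The general formula for it \cite{BL} is a sum over the permutations $w$ of $1,\dots,D$ such that $w$ and $w^{-1}$ are increasing on each block. Such a $w$ cuts each block into consecutive pieces, according to the block into which an index is sent. Its term is obtained by taking the constant term of $\varphi$ along this subdivision, applying an intertwining operator, and forming an Eisenstein series of $\prod_iGL(d_i)$. The term $w=1$ is the summand of Eq.~(\ref{Eis}). With $y_w=(y_{w(1)},\dots,y_{w(D)})$, the formula has the form
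\begin{equation}
e^{-\beta\cdot y}E_{\bf d}=e^{-ik\cdot y}\varphi(z)+\sum_{w\ne1}\sum_s e^{(\eta_{ws}-ik)\cdot y_w}P_{ws}(y)F_{ws}(z,k).
\label{ct}
\end{equation}
The sums are finite and the $P_{ws}$ are polynomials. The $F_{ws}$ are smooth for $k$ outside a locally finite family of hyperplanes. The $\eta_{ws}$ are the normalized exponents of $\varphi$ along the subdivision, and do not depend on $k$. The terms with $w\ne1$ are of two kinds.

(i) No block is cut. Then $\eta_{ws}=0$, $P_{ws}=1$, and $w$ permutes blocks of equal size. For $y\in\mathfrak a_{\bf d}^+$, the vector $y_w$ lies in $\mathfrak a_{\bf d}$ but outside $\mathfrak a_{\bf d}^+$.

(ii) Some block is cut. Since $\varphi$ is square integrable, Langlands' criterion \cite{MWbook} says that ${\rm Re}\,\eta_{ws}$ is a combination, with strictly negative coefficients, of the simple roots belonging to the cuts. (The criterion is usually stated for cuspidal exponents. Every exponent is a restriction of a cuspidal one and inherits the property.) The root of a cut, evaluated on $y_w$, is the value of $y_w$ before the cut minus its value after the cut. This is positive for $y\in\mathfrak a_{\bf d}^+$, because $w$ is increasing on each block. Therefore
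\begin{equation}
{\rm Re}\,\eta_{ws}\cdot y_w<0\qquad\text{for } y\in\mathfrak a_{\bf d}^+ .
\label{neg}
\end{equation}

Now let $f$ be smooth, with $\|f\|=1$. Let its support be compact, lie in the part of $\mathfrak a_{\bf d}^+$ where $\nu>1$, and avoid the exceptional hyperplanes. Such functions span a dense subspace of the nonsingular part of the channel. Let $\psi_t[f]$ be the image of $e^{-i\omega t\nu}f$ under the map (\ref{U}). We compare it with the free wave
\begin{equation}
A_t[f](y)=(2\pi)^{-(m-1)/2}\int e^{-ik\cdot y-i\omega t\nu(k)}f(k)\,dk .
\end{equation}
For $q\in\mathfrak a_{\bf d}$ and large $t$, a shift of $k$ gives $e^{iq\cdot y/t}A_t[f]=A_t[f_t]$, where
\[
f_t(k)=f(k+q/t)\,e^{-i\omega t[\nu(k+q/t)-\nu(k)]}\ \longrightarrow\ e^{iq\cdot h(k)}f(k)\quad\text{in }L^2 .
\]
Components of $q$ orthogonal to $\mathfrak a_{\bf d}$ play no role. So for all $q\in\mathbb R^D$, as $t\to+\infty$,
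\begin{equation}
\big\|e^{iq\cdot y/t}A_t[f]-A_t[e^{iq\cdot h}f]\big\|\to0 .
\label{free}
\end{equation}
In particular, the distribution of $y/t$ in the free wave converges to that of $h(k)$. Choose a compact neighborhood $K\subset\mathfrak a_{\bf d}^+$ of $h({\rm supp}\,f)$. Then the norm of $A_t[f]$ outside $tK$ tends to zero.

Choose also a compact set $Z$, and write $\int_Z|\varphi|^2dz=1-\delta$. For large $t$ the region $y\in tK$, $z\in Z$ embeds in $X_D$. Define
\begin{equation}
B_t[f]=e^{\beta\cdot y}A_t[f](y)\,\varphi(z)
\end{equation}
on this region, and $B_t[f]=0$ elsewhere. By Eq.~(\ref{measure}), $\|B_t\|^2\to1-\delta$. Since $B_t$ does not depend on the off-diagonal coordinates, only the constant term of $\psi_t$ enters the overlap:
\begin{equation}
\langle B_t|\psi_t\rangle=\int_{tK\times Z}\overline{A_t\varphi}\;e^{-\beta\cdot y}(\psi_t)_{\bf d}\;dy\,dz .
\end{equation}

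We insert Eq.~(\ref{ct}). Its first term gives exactly $\|B_t\|^2$. A term of kind (i) gives a $k$-integral whose phase has gradient $t\,[h(k)-y_w/t]$. The two vectors in the bracket range over disjoint compact sets. Repeated integration by parts therefore makes the integral smaller than any power of $1/t$, uniformly on $tK\times Z$. A term of kind (ii) is uniformly exponentially small there, by Eq.~(\ref{neg}). The volume of $tK\times Z$ grows only as $t^{m-1}$, so by the Schwarz inequality neither kind contributes in the limit.

Hence $\langle B_t|\psi_t\rangle\to1-\delta$. Unitarity of the map (\ref{U}) gives $\|\psi_t\|=1$, and we obtain
\begin{equation}
\lim_{t\to+\infty}\big\|\psi_t[f]-B_t[f]\big\|^2=\delta .
\label{key}
\end{equation}
Here $\delta$ can be made arbitrarily small by enlarging $Z$. Thus {\it at late times the logarithmic sizes of the blocks move freely, while their shapes stay in the bound state $\varphi$}.

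\subsection{Probabilities and expectation values: general results}

Apply Eq.~(\ref{key}) to $f$ and to $e^{iq\cdot h}f$, with the same $K$ and $Z$. On the support of $B_t$, Eq.~(\ref{geom}) allows $\ln\ell/t$ to be replaced by $y/t$ with an error $O(1/t)$. With Eq.~(\ref{free}) this gives
\begin{equation}
\limsup_{t\to+\infty}\big\|\big(e^{iq\cdot\ln\ell/t}-e^{iq\cdot\hat h}\big)\psi_t[f]\big\|\le2\sqrt\delta .
\end{equation}
The left side does not depend on $Z$, so it vanishes. It also vanishes for a bound state, by dominated convergence, since then $\hat h=0$ and $|\psi_t|$ is constant in time.

The channels are complete. Hence the uniformly bounded operators $(e^{iq\cdot\ln\ell/t}-e^{iq\cdot\hat h})e^{-i\omega t\nu}$ tend strongly to zero on the nonsingular sector. Such convergence is uniform on compact sets of vectors, and the periodic orbit $e^{-2i\omega t\hat n}\Psi$ in Eq.~(\ref{factor}) is compact. For the same reason $(V^{ib/t}-1)\Psi(t)\to0$ for real $b$, so $\ell$ may be replaced by $a$.

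Fourier superposition and uniform approximation extend the conclusion from exponentials to continuous functions $g$ of compact support. Choosing such a function equal to one on the spectrum of $\hat h$ shows that the probability for $\ln a/t$ to lie outside a fixed ball tends to zero. The restriction on the support can therefore be dropped. We have proved:

\medskip
{\bf (A)} {\it For every normalizable state $\Psi$ of the nonsingular sector and every bounded continuous function $g$ on $\mathbb R^D$,}
\begin{equation}
\lim_{t\to+\infty}\Big\|\Big[g\Big(\frac{\ln a}{t}\Big)-g(\hat h)\Big]\Psi(t)\Big\|=0 .
\label{A}
\end{equation}
{\it In particular, the joint distribution of the quantities $t^{-1}\ln a_j(t)$ converges to that of the $\hat h_j$. In a channel of type ${\bf d}$ these rates sum to zero, are equal inside each block, and differ between blocks.}
\medskip

For expectation values we need a bound on the tails. Let $r$ be $\ln\ell_j$, truncated above and below, and let $R=(1+\Delta)^{-1}$. As quadratic forms, $[\Delta,r]=\nabla^*(\nabla r)-(\nabla r)\cdot\nabla$. Eq.~(\ref{lip}) then gives
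\[
\|[r,R]\|\le2\|\nabla R\|\,\|R\|\le1,\qquad\text{hence}\qquad \|[r,e^{ibR}]\|\le|b| .
\]
Let $G$ be a smooth function of compact support whose values are bounded operators on $L^2(\mathbb R_+)$. Writing $G(R)=\int\tilde G(b)\otimes e^{ibR}\,db$, we find
\begin{equation}
\|[r,G(R)]\|\le\int|b|\,\|\tilde G(b)\|\,db<\infty ,
\label{comm}
\end{equation}
independently of the truncation.

On $W_\epsilon$, $H$ coincides with a self-adjoint operator of this form, namely
\[
\chi(\Delta)\sum_{n\le n_{\max}}\big[\omega(2n+1+\nu)-\mu\big]\,|u_n\rangle\langle u_n| .
\]
Here $\chi$ is smooth, equals one on $[0,c(\kappa-1)]$, and has compact support in $(-1,c\kappa)$. The projectors depend smoothly on $\nu>0$ by Eq.~(\ref{levels}). Duhamel's formula and removal of the truncation now give
\begin{equation}
\|(\ln\ell_j)\Psi(t)\|\le\|(\ln\ell_j)\Psi\|+{\rm const}\cdot|t|\,\|\Psi\|,\qquad\Psi\in W_\epsilon .
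\end{equation}
Also, $\|(\ln V)u_n\|$ is bounded for $n\le n_{\max}$ and $1\le\nu\le\sqrt\kappa$, so $\ln V$ is bounded on $W_\epsilon$. Thus the second moment of $t^{-1}\ln a_j$ is bounded for $t\ge1$, provided that of $\ln a_j$ is finite initially. Convergence in distribution then implies convergence of the mean.

There are enough such initial states. Take any $\Phi$ of compact support, and any $\chi\in C_c^\infty(-1,c(\kappa-1))$ supported where $|\omega(2n+1+\nu)-\mu|<\epsilon$. The vectors $\chi(\Delta)|u_n\rangle\langle u_n|\Phi$ have finite second moments by Eq.~(\ref{comm}), and their span is dense in $W_\epsilon$. We conclude:

\medskip
{\bf (B)} {\it For every $\epsilon>0$, the states with finite $\langle|\ln a|^2\rangle$ are dense in $W_\epsilon$. In each of them the ordinary expectation values exist at all times and obey}
\begin{equation}
\langle\ln a_j(t)\rangle=\langle\hat h_j\rangle\,t+o(t),\qquad t\to+\infty .
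\label{B}
\end{equation}
\medskip

The rates do not disappear as the constraint is sharpened. In a given level and channel, Eqs.~(\ref{sol}) and (\ref{h}) show that throughout $W_\epsilon$
\begin{equation}
|h|^2=\frac{\omega^2}{c^2\nu_n^2}\Big[c(\kappa-\nu_n^2)-e_\varphi-|\beta|^2\Big]+O(\epsilon).
\label{speed}
\end{equation}
For two blocks the cone $\mathfrak a_{\bf d}^+$ is a ray. The whole vector $h$ then has a limit as $\epsilon\to0$ which is independent of the choice of approximating states.

\section{Inflation-Compactification without Tuning}

Consider first the diagonal model of Ref.~\cite{GK}. Its space of shapes is the hyperplane $\sum_j\theta_j=0$, and $k$ ranges over this whole hyperplane. The free wave is then exact, and Eq.~(\ref{free}) gives rates proportional to $k$. Two rates coincide only on a set of $k$ of Lebesgue measure zero. Isotropic inflation of three dimensions therefore has probability zero in every normalizable state of that model.

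In the present model take $D\ge4$ and the channel ${\bf d}=(3,D-3)$ with constant $\varphi$. Here $e_\varphi=0$ and $|\beta|^2/c=3(D-1)(D-3)$. The channel fills the range $1<\nu<\nu_*$, where
\begin{equation}
\nu_*^2=\kappa-3(D-1)(D-3).
\end{equation}
Its rates are
\begin{equation}
h_1=h_2=h_3=\alpha,\qquad h_4=\dots=h_D=-\frac{3\alpha}{D-3}.
\label{pattern}
\end{equation}
Since $|h|^2=3D\alpha^2/(D-3)$ and $|k|^2=c(\nu_*^2-\nu^2)$, Eq.~(\ref{h}) gives
\begin{equation}
\alpha=\alpha(\nu)=\frac{2\omega}{D\nu}\sqrt{\frac{(D-1)(D-3)}{3}\,(\nu_*^2-\nu^2)}\ >0 .
\label{alpha}
\end{equation}

If $1<\nu_n<\nu_*$ for some $n$, this channel and level contribute an infinite dimensional closed subspace to every $W_\epsilon$. By (A), the probability of the pattern (\ref{pattern}) is at least the squared norm of the projection of $\Psi$ on this subspace. The projection is nonzero on an open dense set.

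No special ordering is needed. For $\kappa=\kappa_0$ and $D=4,5,6$ we have $\nu_*^2=7,\ 73/4,\ 181/4$. For $D\ge7$ we have $\kappa_0\ge D^4/16>3D^2$, so $\nu_*^2>12D-9$. Thus $\nu_*>3$ for all $D\ge5$. On the other hand, for any $\mu>2\omega$ one of the $\nu_n$ lies in $(1,3]$. We obtain:

\medskip
{\bf (C)} {\it Let $D\ge4$ and $1<\nu_n<\nu_*$ for some $n$. For every $\epsilon>0$ and an open dense set of states in $W_\epsilon$, there is a positive probability that exactly three dimensions inflate at a common rate $\alpha(\nu_n)+O(\epsilon)$, while all the others contract at a common rate. With the Laplace-Beltrami ordering and $D\ge5$, the hypothesis holds for every $\mu>2\omega$.}
\medskip

The isotropy is stronger than equality of the rates. In this channel, Eqs.~(\ref{geom}) and (\ref{key}) bound the late time probability of $a_1/a_3>M^2$ by $\delta$. The constant $M$ depends only on $Z$. So the bound extends to all states of the channel, by the density and compactness argument used for (A). Hence {\it the ratios of the three large scale factors stay bounded in probability while the scale factors grow exponentially}. The same holds for the ratios of the small ones.

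We now specialize to the five dimensional Kaluza-Klein case $D=4$, with $\kappa=\kappa_0=16$. Then $c=1/3$ and $\nu^2=16-3\Delta$. Suppose that
\begin{equation}
3\omega<\mu-\epsilon<\mu+\epsilon<(1+\sqrt7)\,\omega .
\label{window}
\end{equation}
A level $n\ge1$ in $W_\epsilon$ would need $\nu<\sqrt7-2$, which is outside the nonsingular sector. So $n=0$ and $2<\nu<\sqrt7$, that is,
\begin{equation}
3<\Delta<4\qquad\text{on }W_\epsilon .
\label{range}
\end{equation}
By Eq.~(\ref{beta}), the values of $|\beta|^2$, which do not depend on the order of the blocks, are
\[
\begin{array}{c|ccccc}
{\bf d}&(4)&(3,1)&(2,2)&(2,1,1)&(1,1,1,1)\\ \hline
|\beta|^2&0&3&4&9/2&5
\end{array}
\]
The last three types are excluded by Eq.~(\ref{range}). For the first two we need the discrete spectra of $X_4$ and $X_3$.

An automorphic form on $X_d$ with archimedean parameters $\sigma_1,\dots,\sigma_d$ has the real eigenvalue
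\begin{equation}
e=\frac{d^3-d}{12}-\sum_j\sigma_j^2\ \ge\ \frac{d^3-d}{12}-\sum_j({\rm Re}\,\sigma_j)^2 .
\end{equation}
By the classification of M{\oe}glin and Waldspurger \cite{MW}, the discrete spectrum for $d=3$ consists of the constant and the cusp forms. For $d=4$ there are in addition the residual forms built from cusp forms of $GL(2)$, with parameters $\pm i\lambda\pm\frac12$. Here $\lambda$ is real, because the modular surface has no exceptional eigenvalues \cite{Iwaniec}. These forms thus have $e=4+4\lambda^2\ge4$. Cusp forms obey $|{\rm Re}\,\sigma_j|<1/2$ \cite{LRS}, which gives $e>4$ for $d=4$ and $e>5/4$ for $d=3$.

It follows that no bound state lies in the range (\ref{range}). A channel of type $(3,1)$ or $(1,3)$ with nonconstant $\varphi$ has $\Delta>17/4$ and is excluded too. Only the two channels with constant $\varphi$ remain.

In the channel $(3,1)$, a flag is a primitive vector $\pm v\in\Gamma$, and $e^{\beta\cdot y}=|v|^{-2}$. Put $k=\tau\beta$, so that $\Delta=3+3\tau^2$. Complex conjugation reverses $k$. By the functional equation, it turns the Eisenstein series of this channel into a multiple of that of the channel $(1,3)$. The solutions (\ref{sol}) are therefore, up to constant factors, just the two functions
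\begin{equation}
\Psi_\pm=u_0(\rho;\nu_0)\sum_{0\ne v\in\Gamma}|v|^{-2\pm2i\tau},\qquad \tau=\tfrac13\sqrt{7-\nu_0^2},
\end{equation}
where the sum is the Epstein zeta function of $\Gamma$, continued to its critical line.

Complex conjugation is the time reversal operation of the model. It is antiunitary and exchanges the two channels, so a real wave function has equal weights in them. Together with (A), (B) and Eqs.~(\ref{V}) and (\ref{alpha}), this gives:

\medskip
{\bf (D)} {\it Let $D=4$, with the Laplace-Beltrami ordering, and let Eq.~(\ref{window}) hold. In every state of $W_\epsilon$ the distribution of the volume is constant, and with probability one the late time expansion rates are}
\begin{equation}
(\alpha,\alpha,\alpha,-3\alpha)\qquad\text{or}\qquad(3\alpha,-\alpha,-\alpha,-\alpha),
\end{equation}
{\it where}
\begin{equation}
\alpha=\frac\omega2\sqrt{\frac{7\omega^2}{(\mu-\omega)^2}-1}+O(\epsilon),\qquad\omega^2=\frac23|\Lambda| .
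\end{equation}
{\it The two outcomes are exchanged by time reversal. For every real initial wave function, three dimensions inflate and the fourth compactifies with probability exactly $1/2$.}
\medskip

This conclusion is stable under changes of the ordering. For general $\kappa$ the same proof applies when $1<\nu_0<3$, $\kappa-12<\nu_0^2<\kappa-9$ and $\epsilon$ is small, with $7$ replaced by $\kappa-9$. Such an interval of dust masses exists for all $10<\kappa<21$.

Ref.~\cite{GK} also imposes the stronger requirement that the wave function vanish at $V=0$ before the factor $\rho^{(N-1)/2}$ is absorbed. For $D=4$ this means $\nu>4$. In that smaller sector the proof applies with $4<\nu_0<6$ in place of $1<\nu_0<3$, and the interval exists for all $25<\kappa<48$.

\section{Discussion}

The cosmic time dependence found in Ref.~\cite{GK} for regularized averages has been established here for probability distributions and ordinary expectation values, with all flat metrics on the torus allowed. The equality of expansion rates, assumed in that work, follows from the dynamics. Its origin is the finite volume of the space of shapes of a block, which makes the constant wave function a bound state. The separation of the blocks is a quantum effect, since classically it has measure zero.

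The role of the constraint should be stated precisely. A state of $W_\epsilon$ obeys $\|\Psi(t)-\Psi\|\le\epsilon|t|\,\|\Psi\|$, and our limits are taken with $t\to\infty$ at fixed $\epsilon$. We do not claim that a normalizable solution of $H\Psi=0$ evolves. What survives at $\epsilon=0$ is the rate per unit cosmic time, the eigenvalue of $\hat h$ on the solutions (\ref{sol}). Alternatively, one may treat the dust mass as the momentum conjugate to the proper time of the dust \cite{BK}. Then $e^{-i\mu t}\Psi(t)$ solves the constraint exactly, and $\epsilon$ is the spread of that mass.

The results concern the homogeneous model and its nonsingular sector. For $D\ge5$ we have shown that three large dimensions occur with positive probability, not that they are preferred. The model also contains no mechanism for ending the inflation. Whether the channels persist in the presence of inhomogeneous modes or of a potential for the shape remains open.

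\end{document}
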